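\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\T}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Joint mixability in large samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-tuple of distributions is jointly mixable if it has a coupling with constant sum. For $n\ge3$, explicit criteria are known only for marginals of special shapes. We solve the problem, apart from boundary cases, when each marginal is the law of a sum of $N$ iid terms and $N$ is large. The terms need not be unimodal or symmetric, and their law may differ from one marginal to another. For light tails, mixability is decided by polygon inequalities for the entropic value-at-risk. For power tails of any index, it is decided by explicit inequalities for the tail constants and, if finite, the variances. For tails of Cauchy type, we find the limiting interval of centers. In particular, if $2\max_i\sigma_i<\sum_i\sigma_i$, symmetric Cauchy variables with scales $\sigma_1,\dots,\sigma_n$ can have constant sum $C$ exactly when
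$$|C|\le\frac1\pi\,\inf_{p}\sum_{i=1}^n\sigma_i\log\frac{1-p_i}{p_i},$$
where $p$ ranges over the positive probability vectors.

\textbf{MSC2020 subject classification}: Primary 60E05, Secondary 60F10, 60E07.
\end{abstract}

\section{Introduction}

Many problems of risk aggregation under unknown dependence lead to one question: can given marginals be coupled so that their sum is constant? See \cite{WPY13,WW16,BLLW}. For three or more marginals, finding an explicit criterion is the basic open problem of the theory of mixability \cite{W15}.

This paper gives such a criterion for marginals which are laws of sums of many independent terms, like the total loss of a large line of business. For instance, let $\mu_1,\dots,\mu_n$, $n\ge3$, be bounded, non-singular distributions on $\R$ with mean zero, and put
$$q_i^\pm(r)=\inf_{t>0}\frac1t\Bigl(r+\log\int e^{\pm tx}\mu_i(dx)\Bigr).$$
Our first main result (Theorem~\ref{th:light}) says that if, for some $\varrho<1$,
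\begin{equation}\label{eq:intro}
q_i^\pm(r)\le\varrho\sum_{j\ne i}q_j^\mp(r)\qquad\text{for all $i$ and all $r>0$},
\end{equation}
then for every large $N$ there are random variables $S_i\sim\mu_i^{*N}$ with $S_1+\dots+S_n=0$ almost surely. Conversely, if \eqref{eq:intro} fails with $\varrho=1$, there are no such variables for any $N$. The theorem also covers integer-valued terms, the usual unbounded light tails and random vectors. Our second main result (Theorem~\ref{th:heavy}) is the corresponding criterion for power tails, with or without a mean.

We use the standard terminology. The tuple $\bmu=(\mu_1,\dots,\mu_n)$ is \emph{jointly mixable} (JM) with \emph{center} $C$ if there are $X_i\sim\mu_i$ with $\sum_iX_i=C$ almost surely. Such a vector is a \emph{joint mix}. A distribution $\mu$ is \emph{$n$-completely mixable} ($n$-CM) if $(\mu,\dots,\mu)$ is JM. We write $\bmu^{*N}=(\mu_1^{*N},\dots,\mu_n^{*N})$, and we call $c$ an \emph{eventual center} of $\bmu$ if $Nc$ is a center of $\bmu^{*N}$ for all large $N$.

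Earlier sufficient conditions concern symmetric unimodal densities \cite{RU02}, monotone densities \cite{WW11,WW16}, concave densities \cite{PWW12}, elliptical families \cite{WPY13,WW16} and, when $n$ is large, densities bounded below on an interval \cite{PWW13}. Here $n$ is fixed and may equal $3$. Puccetti, Rigo, Wang and Wang \cite{PRWW} proved that the centers of $n$ standard Cauchy distributions form the interval $|C|\le n\log(n-1)/\pi$. We recover their theorem and show that, in large samples, the $\log(n-1)$ law depends only on the tails. We also compute the centers in the example of Chen and Shepp \cite{CS83}, which were left undetermined in \cite{PRWW}.

The large-sample formulation is modeled on the comparison theorems for stochastic order of Aubrun and Nechita \cite{AN09} and Fritz \cite{Fr}, and for the Blackwell order of Mu, Pomatto, Strack and Tamuz \cite{MPST}. Those results compare two laws. Mixability requires an exact identity among three or more variables, so every approximation error has to be removed. We do this by moving errors from rare values to more likely ones and then absorbing them in a joint mix with full support.

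\subsection*{Notation}
Unless stated otherwise, $n\ge3$. We write $H=\{x:x_1+\dots+x_n=0\}$. Densities on $H$ are taken with respect to any $n-1$ of the coordinates; the choice does not matter. Measures are identified with their densities. A subscript $i$ on a measure on $H$ denotes its $i$-th marginal, and $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. The letter $p$ denotes a probability vector in $(0,1)^n$.

\section{Obstructions to mixability}

We first record the conditions which no amount of convolution can remove.

Let $\mu_i$ be a distribution on $\R^d$ with mean $m_i$ and invertible covariance matrix $\Sigma_i$, and suppose that
$\Lambda_i(\theta)=\log\int e^{\langle\theta,x-m_i\rangle}\mu_i(dx)$
is finite near $0$. For $r>0$ and $\theta\ne0$, define
$$q_i(r,\theta)=\inf_{t>0}\frac{\Lambda_i(t\theta)+r}{t},\qquad
\varrho(\bmu)=\sup_{i,r,\theta}\frac{q_i(r,\theta)}{\sum_{j\ne i}q_j(r,-\theta)}.$$
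Thus $q_i(r,\theta)$ is the entropic value-at-risk \cite{AJ12} of a centered projection of $\mu_i$. Let $I_i$ be the convex conjugate of $\Lambda_i$. By Lagrange duality, $q_i(r,\cdot)$ is the support function of the convex body $B_i(r)=\{I_i\le r\}$. Hence, if $\varrho(\bmu)<\infty$,
\begin{equation}\label{eq:incl}
B_i(r)\subset-\varrho(\bmu)\sum_{j\ne i}B_j(r).
\end{equation}

The next fact, valid also for $n=2$, is a variant of the norm condition in \cite{W15}.

\begin{proposition}\label{pr:light}
If $\bmu^{*N}$ is JM for some $N$, then $\varrho(\bmu)\le1$.
\end{proposition}
\begin{proof}
Center the coordinates of a joint mix, so that $S_i=-\sum_{j\ne i}S_j$. Given $t_j>0$, let $1/t=\sum_{j\ne i}1/t_j$. H\"older's inequality gives $N\Lambda_i(t\theta)\le\sum_{j\ne i}(t/t_j)N\Lambda_j(-t_j\theta)$. Divide by $Nt$, add $r/t$ and minimize over the $t_j$.
\end{proof}

\begin{example}
Variances and endpoints do not suffice to check this condition. Let $n=3$, and let each $\mu_i$ equal $\mu=(1-\epsilon)(\frac34\delta_0+\frac14\delta_1)+\epsilon\delta_{-1}$. For small $\epsilon$, every $\mu^{*N}$ strictly satisfies the mean inequality of \cite{WW11}. However, as $\epsilon\to0$, we have $q_i(2,1)\to3/4$ and $\limsup q_i(2,-1)\le1/4$. So, for small $\epsilon$, no $\mu^{*N}$ is $3$-CM.
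\end{example}

We turn to heavy tails, on $\R$. Say that $\bmu$ has \emph{power tails of index $\alpha>0$} if each $\mu_i$ has a continuous positive density $f_i$ with
$$\lim_{x\to\infty}x^{1+\alpha}f_i(\pm x)=a_i^\pm\in(0,\infty).$$
For $\alpha=1$ we also require $\int_1^\infty|x^2f_i(\pm x)-a_i^\pm|\,dx/x<\infty$. Put
$$m=\lim_{L\to\infty}\sum_i\int_{-L}^Lxf_i(x)\,dx.$$
This limit is finite if $\alpha>1$, or if $\alpha=1$ and $\sum_ia_i^+=\sum_ia_i^-$. For $a=(a_i^\pm)\in[0,\infty)^{2n}$, define
\begin{align*}
\Phi_\alpha^\pm(a)&=\inf_p\sum_i\frac{a_i^\pm p_i^{1-\alpha}-a_i^\mp(1-p_i)^{1-\alpha}}{\alpha-1}\qquad(\alpha\ne1),\\
\Phi_1^\pm(a)&=\inf_p\sum_i\bigl(a_i^\mp\log(1-p_i)-a_i^\pm\log p_i\bigr).
\end{align*}
These functions are concave and positively homogeneous. They determine the cones
\begin{align*}
\T_\alpha&=\{a:\Phi_\alpha^+(a)\ge0,\ \Phi_\alpha^-(a)\ge0\}\qquad(\alpha\ne1),\\
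\T_1&=\Bigl\{(a,b):\sum_ia_i^+=\sum_ia_i^-,\ -\Phi_1^+(a)\le b\le\Phi_1^-(a)\Bigr\}.
\end{align*}
The following is a tail version of the quantile bound in \cite{PRWW}.

\begin{proposition}\label{pr:heavy}
Let $\bmu$ have power tails of index $\alpha$, and let $Nc$ be a center of $\bmu^{*N}$ for some $N$. If $\alpha\ne1$, then $a\in\T_\alpha$. If $\alpha=1$, then $m$ is finite and $(a,c-m)\in\T_1$.
\end{proposition}
\begin{proof}
Translating $\mu_1$, assume $c=0$. Let $(S_1,\dots,S_n)$ be a joint mix, and put $k_i(x)=\max\{-(1-p_i)L,\min\{x,p_iL\}\}$. On $H$ we have $\sum_ik_i(x_i)\le0$. Indeed, either $k_i(x_i)\le x_i$ for all $i$, or some term equals $-(1-p_i)L$ and the others total at most $(1-p_i)L$. Hence $\sum_i\E k_i(S_i)\le0$.

Regular variation gives $\p(\pm S_i>x)\sim Na_i^\pm x^{-\alpha}/\alpha$. For $\alpha\ne1$, integrating the tails (and using $\sum_i\E S_i=0$ if $\alpha>1$) yields
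$$\sum_i\E k_i(S_i)=-\frac{NL^{1-\alpha}}{\alpha}\Bigl(\sum_i\frac{a_i^+p_i^{1-\alpha}-a_i^-(1-p_i)^{1-\alpha}}{\alpha-1}+o(1)\Bigr)$$
as $L\to\infty$. So $\Phi_\alpha^+(a)\ge0$, and reflection gives $\Phi_\alpha^-(a)\ge0$.

Let $\alpha=1$. The quantity $|k_i(x+y)-k_i(x)-k_i(y)|$ is at most $\min\{2|x|,2|y|,3L\}$, and it vanishes when $|x|/L$ and $|y|/L$ are small. For independent variables with tails $O(1/x)$, its mean is therefore $O(L^{-1}\log L)$. By induction on the number of terms, $\E k_i(S_i)=N\int k_i\,d\mu_i+o(1)$. Also,
$$\int k_i\,d\mu_i=\int_{-L}^Lxf_i(x)\,dx+a_i^+\log p_i-a_i^-\log(1-p_i)+a_i^+-a_i^-+o(1).$$
The integral on the right is $(a_i^+-a_i^-)\log L+O(1)$. Thus $\sum_ia_i^+\le\sum_ia_i^-$, with equality by reflection. Letting $L\to\infty$ now gives $m\le\Phi_1^+(a)$, and reflection gives $-m\le\Phi_1^-(a)$.
\end{proof}

For $\alpha=1$, letting $p_i\to1$ shows that $(a,b)\in\T_1$ forces
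\begin{equation}\label{eq:poly}
\sum_ja_j^+=\sum_ja_j^-\ge a_i^++a_i^-\qquad\text{for all }i.
\end{equation}

\begin{example}[Identical tails]\label{ex:id}
Let $a_i^\pm=a^\pm$ for all $i$. Apply Jensen's inequality to $(1-p_i)/(n-1)$, which is the average of the $p_j$ with $j\ne i$. For $\alpha\ne1$, this shows that $a\in\T_\alpha$ whenever
$$\max\{a^+/a^-,\,a^-/a^+\}\le(n-1)^{|\alpha-1|},$$
and that $a$ is an interior point if the inequality is strict. The choice $p_i=1/n$ shows that the inequality is necessary. For $\alpha=1$ and $a^+=a^-$, the same argument gives $\Phi_1^\pm(a)=na^+\log(n-1)$.
\end{example}

\section{Light tails}

Call a distribution \emph{non-singular} if it has a nonzero absolutely continuous part. Call it \emph{aperiodic} if it is supported by $\Z^d$ and the differences of its support points generate $\Z^d$. Say that it has \emph{regular light tails} in either of two cases:
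\begin{enumerate}[(a)]
\item its support is bounded;
\item $d=1$ and, on each side where the support is unbounded, it has outside a bounded set a density (a mass function, in the aperiodic case) of the form $e^{-(1+o(1))V(x)}$ with $V$ convex.
\end{enumerate}
Case (b) includes all log-concave densities and the gamma and Poisson laws. Necessarily $V$ grows at least linearly, so exponential moments exist near $0$.

\begin{theorem}\label{th:light}
Let $\mu_1,\dots,\mu_n$ have regular light tails and be either all non-singular or all aperiodic. Suppose that $\varrho(\bmu)<1$. If $d>1$, suppose also that
\begin{itemize}
\item[\upshape(G)] some centered Gaussian vector $(Z_1,\dots,Z_n)$ with a density on $H$ has marginal covariances $\Sigma_1,\dots,\Sigma_n$.
\end{itemize}
Then $\bmu^{*N}$ is JM for all large $N$, subject in the aperiodic case to the necessary restriction $N\sum_im_i\in\Z^d$.
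\end{theorem}

Apart from the requirement of a density, (G) is necessary by the central limit theorem. It holds when the $\Sigma_i$ are equal: subtract from $n$ iid Gaussian vectors their average, and rescale.

For $d=1$, (G) follows from $\varrho(\bmu)<1$. Indeed, $q_i(r,\pm1)\sim\sigma_i\sqrt{2r}$ as $r\to0$, where $\sigma_i^2=\Sigma_i$, so $2\max_i\sigma_i<\sum_i\sigma_i$. For small $\epsilon$ there are then $v_i\in\R^2$ with $|v_i|^2=\sigma_i^2-\epsilon$ and $\sum_iv_i=0$. Take $(\langle v_i,W\rangle)_i$, with $W$ standard Gaussian, and add an independent isotropic Gaussian vector on $H$ with marginal variances $\epsilon$.

We note two consequences. The first bears on the question in \cite{W15} of whether mixability in $\R^d$ is determined by projections.

\begin{corollary}
Let $\mu$ be bounded and non-singular on $\R^d$, and let $n>k\ge2$. If every one-dimensional projection of $\mu$ is $k$-CM, then $\mu^{*N}$ is $n$-CM for all large $N$.
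\end{corollary}
\begin{proof}
Proposition~\ref{pr:light}, applied to the projections, shows that $n$ copies of $\mu$ have $\varrho\le(k-1)/(n-1)<1$.
\end{proof}

\begin{corollary}
Let $\mu_1,\dots,\mu_n$ be bounded, non-singular and centered on $\R$. If $\varrho(\bmu)<1$, the random walks $S_i(k)$ with step laws $\mu_i$ can be coupled so that $\sum_iS_i(k)$ is uniformly bounded. If $\varrho(\bmu)>1$, every coupling satisfies, almost surely,
$$\liminf_{N\to\infty}\frac1{\log N}\max_{k\le N}\Bigl|\sum_iS_i(k)\Bigr|>0.$$
\end{corollary}
\begin{proof}
In the first case, use independent joint mixes for the sums over consecutive blocks of a fixed large length. Then sample each walk's steps conditionally on its block sums. In the second case, choose $i,r$ and $\theta=\pm1$ with $q_i(r,\theta)>\sum_{j\ne i}q_j(r,-\theta)$. By the Erd\H os--R\'enyi law \cite[Section 2.4]{CR81}, the largest increment of $\pm S_j$ over $\ell=\lfloor r^{-1}\log N\rfloor$ steps before time $N$ is almost surely $(q_j(r,\pm1)+o(1))\ell$. So $\theta\sum_jS_j$ has an increment exceeding a fixed positive multiple of $\ell$.
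\end{proof}

The proof of Theorem~\ref{th:light} uses two lemmas. The first says that masses and means are the only obstructions to the existence of a \emph{signed} joint mix.

\begin{lemma}\label{le:signed}
Let $G$ be $\R^d$ with Lebesgue measure, or $\ell\Z^d$, $0<\ell\le1$, with $\ell^d$ times counting measure. Let $g_1,\dots,g_n:G\to[-1,1]$ be measurable, vanish for $|x|>K$, have equal integrals and satisfy $\sum_i\int xg_i=0$. Then they are the marginals of a function $\zeta$ on $H\subset G^n$ with $|\zeta|\le C$ and $\zeta(x)=0$ for $|x|>C$. The constant $C$ depends only on $K,n,d$.
\end{lemma}
\begin{proof}
For functions $u_j$, $j\ne i$, let $\Pi_i(u_j:j\ne i)$ be the function $\prod_{j\ne i}u_j(-x_j)$ on $H$. Its $i$-th marginal is the convolution of the $u_j$. Its $j$-th marginal is the reflection $\check u_j$, multiplied by the integrals of the other factors.

Let $\psi$ be the probability density on $G$ proportional to the tent function $\prod_{a=1}^d(1-|y_a|)_+$. Let $D_a=(\delta_{\ell e_a}-\delta_0)/\ell$ in the lattice case and $D_a=-\partial_a\delta_0$ otherwise. Then $D_a*\psi$ is bounded uniformly in $\ell$, with integral $0$ and first moment $e_a$.

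Subtracting the marginals of a multiple of $\Pi_1(\psi,\dots,\psi)$ makes all integrals zero. The same product with its $j$-th factor replaced by $D_a*\psi$ transfers first moment between coordinates $1$ and $j$. We can thus make all first moments zero too. By linearity and symmetry, it remains to treat $(g,0,\dots,0)$, where $\int g=0$ and $\int xg=0$.

The function $\Pi_2(\check g,\psi*\psi,\psi,\dots,\psi)$ has marginals $(g,\check g*\psi^{*(n-1)},0,\dots,0)$. To cancel the second one, let $\sigma$ be any signed measure of mass zero carried by a centered ball. Telescoping $\delta_y-\delta_0$ one coordinate at a time gives $\sigma=\sum_aD_a*\sigma_a$. Here $\sigma_a$ is carried by the same ball, has mass $\int y_a\,d\sigma$, and has total variation at most $\int|y_a|\,d|\sigma|$. Applying this twice, we get $\check g=\sum_{a,b}D_a*D_b*\sigma_{ab}$, with uniformly bounded supports and total variations. Each term of
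$$\sum_{a,b}\Pi_2(D_a*\psi*\sigma_{ab},\,D_b*\psi,\,\psi,\dots,\psi)$$
has two factors of integral zero. Hence the sum has marginals $(0,\check g*\psi^{*(n-1)},0,\dots,0)$, and we subtract it.
\end{proof}

Let $\nu_i$ be the law of $(S_i-Nm_i)/\sqrt N$, where $S_i\sim\mu_i^{*N}$. In the aperiodic case it lives on a coset of $N^{-1/2}\Z^d$, and densities are normalized as in Lemma~\ref{le:signed}. Let $\varphi_i$ be the centered Gaussian density with covariance $\Sigma_i$, and put
$$J_i(x)=NI_i(x/\sqrt N),\qquad\|x\|_i^2=\langle\Sigma_i^{-1}x,x\rangle.$$
The convex function $J_i$ converges to $\|x\|_i^2/2$ uniformly on bounded sets.

\begin{lemma}\label{le:ld}
Fix $\kappa\in(0,1)$. There are constants $c,C>0$ and, for large $N$, functions $f_i\le\nu_i$ such that $f_i/\varphi_i\to1$ uniformly on bounded sets and
\begin{equation}\label{eq:ld}
f_i(x)\ge c\,e^{-J_i(x/\kappa)},\qquad\nu_i\{x:J_i(\kappa x)\ge t\}\le Ce^{-t}\quad(t>0).
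\end{equation}
\end{lemma}
\begin{proof}
Drop the index $i$ and center $\mu$. Chernoff's inequality gives
$$\p\bigl(\langle\theta,S\rangle>Nq(r,\theta)\bigr)\le e^{-Nr}.$$
There is a finite set of directions $\theta$, independent of $r$, for which the inequalities $\langle\theta,u\rangle\le q(r,\theta)$ imply $\kappa u\in B(r)$. For $d=1$, take $\pm1$. For bounded support, take a fine net of the sphere, since $B(r)$ lies between two centered balls with radii proportional to $\min\{\sqrt r,1\}$. A union bound with $r\uparrow t/N$ proves the second estimate.

For the first we use the tilted local limit theorem. It says that $\mu^{*N}$ dominates a density $p_N$ with
\begin{equation}\label{eq:llt}
p_N(Nu)=(1+o(1))\frac{e^{-NI(u)}}{\sqrt{(2\pi N)^d\det\nabla^2\Lambda(\theta)}},\qquad u=\nabla\Lambda(\theta),
\end{equation}
uniformly for $\theta$ in compact subsets of the interior of $\{\Lambda<\infty\}$. In the aperiodic case this is the usual Fourier inversion for the tilted laws $\mu_\theta$, at admissible points $Nu$.

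In the non-singular case, choose a nonzero $\beta\le\mu$ with bounded density and support. Let $p_N$ consist of the terms of $(\beta+(\mu-\beta))^{*N}$ having at least two factors $\beta$, and let $\beta_\theta$ be the corresponding part of $\mu_\theta$. After tilting, the Fourier transform of $p_N$ differs from $\hat\mu_\theta^N$ by an exponentially small amount. It is also bounded by
$$N^2|\hat\beta_\theta|^2\bigl(1-\hat\beta_\theta(0)+|\hat\beta_\theta|\bigr)^{N-2},$$
whose integral outside any neighborhood of $0$ is exponentially small, uniformly in $\theta$. So the same inversion gives \eqref{eq:llt}.

Write $x=\sqrt N u$. For $|u|\le u_0$, with $u_0$ small, put $f(x)=N^{d/2}p_N(Nu)$. This has the required properties there, since $I(u)\le\kappa I(u/\kappa)$. Elsewhere put $f(x)=ce^{-NI(u/\kappa)}$. We must check that $f\le\nu$, and only $u\in\kappa K$ matter, where $K$ is the closed convex hull of the support. If $K$ is bounded, $\nabla\Lambda$ is a diffeomorphism onto its interior and \eqref{eq:llt} suffices.

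Now let $d=1$ and consider an unbounded side, say the right one. We may take $V$ nondecreasing and zero on $(-\infty,0]$. For $\epsilon>0$ we have $\int e^{(1-\epsilon)V}d\mu<\infty$. Bounding $V$ below by a tangent line gives $I(u)\ge(1-\epsilon)V(u)-C_\epsilon$. For large $u$, restricting all $N$ terms to $[u-1,u+1]$ shows that $\mu^{*N}$ has density at least $e^{-N(1+\epsilon)V(u+1)}$ at $Nu$. By convexity, $V(u+1)\le\kappa(1+1/u)V(u/\kappa)$. For small $\epsilon$, the density is thus at least $e^{-NI(u/\kappa)}$ for all $u$ beyond some $u_1$.

There remains a compact set of values $u\ne0$ in the interior of $K$. On it, $I(u/\kappa)-I(u)$ has a positive lower bound. Apply \eqref{eq:llt} to the restriction of $\mu$ to $[-M,M]$. As $M\to\infty$, its log-Laplace transform increases to $\Lambda$. The conjugates therefore decrease to $I$, locally uniformly in the interior of $K$. A large fixed $M$ gives the bound.
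\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:light}]
We construct a positive measure on $H$ with marginals $\nu=(\nu_1,\dots,\nu_n)$. In the aperiodic case, $H$ is restricted to the cosets carrying the $\nu_i$. Since $N\sum_im_i\in\Z^d$, this set is a bounded translate of the group in Lemma~\ref{le:signed}.

Let $\varphi$ be the density in (G), and write $\E(Z_j\mid Z_i=x)=A_{ij}x$. As $n\ge3$, each pair $(Z_i,Z_j)$ is nondegenerate. Hence $\|A_{ij}x\|_j\le\gamma\|x\|_i$ for some $\gamma<1$ and all $j\ne i$. Fix $\kappa<1$ with $\kappa^3>\max\{\varrho(\bmu),\gamma,1/2\}$, and take $f=(f_1,\dots,f_n)$ from Lemma~\ref{le:ld}.

\emph{Step 1: matching rare values with more likely ones.}
Fix $i$ and $x$ with $J_i(\kappa x)<\infty$; this holds $\nu_i$-almost everywhere. There are $y_j\in\R^d$, $j\ne i$, such that
\begin{equation}\label{eq:partners}
x+\sum_{j\ne i}y_j=0,\qquad J_j(y_j/\kappa^2)\le J_i(\kappa x).
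\end{equation}
When $|x|/\sqrt N$ is below a small constant, take $y_j=A_{ij}x$. Then \eqref{eq:partners} follows from $\gamma<\kappa^3$ and Taylor's formula. Otherwise, \eqref{eq:incl} with $r=J_i(\kappa x)/N$ provides a solution. We choose the one of least norm, which is measurable in $x$.

Let $Q_{i,x}$ be the uniform distribution on
$$\{z\in H:z_i=x,\ |z_j-y_j|\le1\text{ for }j\ne i\}.$$
For large $N$, its density on the fiber $\{z_i=x\}$ is uniformly bounded, and so are its marginal densities for $j\ne i$. On its support, $z_j/\kappa=\kappa(y_j/\kappa^2)+(1-\kappa)v$ with $v$ bounded. By convexity,
\begin{equation}\label{eq:level}
J_j(z_j/\kappa)\le\kappa J_i(\kappa x)+C.
\end{equation}

For a tuple $\xi$ of signed measures with $\xi_i\ll\nu_i$, put $Q\xi=\sum_i\int Q_{i,x}\,\xi_i(dx)$. Its marginals are $\xi+T\xi$, where the positive linear operator $T$ records the mass placed on the partners. Let $\id_{>R}$ act on tuples by restricting the $i$-th component to $\{\|x\|_i>R\}$, and let $\id_{\le R}=1-\id_{>R}$.

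For fixed $R$ and large $N$, $\|x\|_i>R$ implies $J_i(\kappa x)\ge R^2/4$. By \eqref{eq:level} and \eqref{eq:ld}, the $j$-th component of $T\id_{>R}\nu$ has density at $z$ at most
$$C\exp\Bigl(-\max\Bigl\{\frac{R^2}4,\frac{J_j(z/\kappa)-C}{\kappa}\Bigr\}\Bigr)\le C'e^{-(1-\kappa)R^2/4}e^{-J_j(z/\kappa)}.$$
Consequently,
\begin{equation}\label{eq:contract}
T\id_{>R}\nu\le\delta(R)f,\qquad\text{where }\delta(R)\to0\text{ as }R\to\infty.
\end{equation}
Fix $R_0$ with $\delta(R_0)\le1/2$ and write $P=\id_{>R_0}$. Then $TPf\le f/2$.

\emph{Step 2: an approximate joint mix.}
Let $\epsilon\in(0,1/4)$. We take $R>R_0$ large in terms of $\epsilon$, and then $N$ large. Let $\pi$ have density $\varphi$ on the set
$$E=\{z\in H:\|z_j\|_j\le R\text{ for all }j\}$$
and density $0$ elsewhere. Given $Z_i=x$ with $\|x\|_i\le R$, leaving $E$ requires $\|Z_j-A_{ij}x\|_j>(1-\gamma)R$ for some $j$. The probability of this is small, uniformly in $x$. Hence, using Riemann sums in the lattice case, $|f_i-\pi_i|\le\epsilon f_i$ on $\{\|x\|_i\le R\}$.

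Put $\beta=\nu-\id_{\le R}f\ge0$. By the central limit theorem, the mass of $\id_{\le R}\beta$ tends to $0$ as $N\to\infty$. Thus $T\id_{\le R}\beta$ has bounded support and densities tending uniformly to $0$. Together with \eqref{eq:contract}, this gives $T\beta\le\epsilon f$. The error in the marginals of $\pi+Q\beta$ is therefore
$$g=\id_{\le R}f-(\pi_1,\dots,\pi_n)-T\beta,\qquad|g|\le2\epsilon f.$$

\emph{Step 3: removing the error.}
Define $\xi=\sum_{k\ge0}(-PT)^kPg$. Since $TPf\le f/2$, the series converges, $|\xi|\le4\epsilon Pf$ and $\xi=P(g-T\xi)$. Adding $Q\xi$ leaves the error
$$\bar g=g-\xi-T\xi=(1-P)(g-T\xi),\qquad|\bar g|\le4\epsilon\,\id_{\le R_0}f.$$
The components of $\bar g$ have equal masses and first moments adding up to $0$. Indeed, this is true of $\nu$ and of the marginals of any signed measure on $H$ with finite first moments. By Lemma~\ref{le:signed}, $\bar g$ is the tuple of marginals of some $\zeta$ with $|\zeta|\le C\epsilon$, supported in a ball of radius $C$. Here $C$ does not depend on $\epsilon$, $R$ or $N$. The signed measure
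$$Q(\beta+\id_{>R}\xi)+\bigl(\pi+Q\id_{\le R}\xi+\zeta\bigr)$$
is carried by $H$ and has marginals exactly $\nu$.

Its first term is nonnegative, because $\beta\ge\id_{>R}f$ and $|\xi|\le f$. For the second, note that if $\|x\|_i\le R$ then $Q_{i,x}$ is supported within bounded distance of the Gaussian conditional mean. There the conditional Gaussian density is bounded below. Since $|\xi_i|\le8\epsilon\varphi_i$ on $\{\|x\|_i\le R\}$, we obtain
$$|Q\id_{\le R}\xi|+|\zeta|\le C''\epsilon\,\varphi,$$
with $C''$ independent of $\epsilon$, $R$ and $N$. For large $R$ both measures are supported in $E$, as $\gamma<1$. Choosing $\epsilon<1/C''$ at the outset makes the second term nonnegative as well.
\end{proof}

\section{Power tails and the set of centers}

For power tails, the conditions of Proposition~\ref{pr:heavy} are sufficient when strict, provided that a variance condition is added for $\alpha>2$. The non-strict form of that condition is necessary, by the triangle inequality in $L^2$.

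\begin{theorem}\label{th:heavy}
Let $\bmu$ have power tails of index $\alpha$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha<1$ and $a$ is interior to $\T_\alpha$, then every real number is an eventual center.
\item If $\alpha=1$ and \eqref{eq:poly} holds with strict inequalities, then $0<\Phi_1^\pm(a)<\infty$ and every point of
$$\bigl(m-\Phi_1^+(a),\ m+\Phi_1^-(a)\bigr)$$
is an eventual center.
\item Let $\alpha>1$ and let $a$ be interior to $\T_\alpha$. If $\alpha>2$, assume also that the standard deviations satisfy $2\max_i\sigma_i<\sum_i\sigma_i$. Then $m$ is an eventual center.
\end{enumerate}
\end{theorem}

For stable laws, convolution only changes location and scale, so the theorem gives information at $N=1$.

\begin{example}[Stable laws of index one]
Let the $\mu_i$ be $1$-stable and not totally skewed. Their densities at $\pm x$ are $a_i^\pm x^{-2}+O(x^{-3}\log x)$ as $x\to\infty$; see \cite[Section 2.5]{Z86}. Assume that \eqref{eq:poly} is strict. If $X_i\sim\mu_i$, then $\mu_i^{*N}$ is the law of $NX_i+(a_i^+-a_i^-)N\log N$, and these shifts add up to zero. So centers and eventual centers coincide. The set of centers is closed, by tightness. By Theorem~\ref{th:heavy} and Proposition~\ref{pr:heavy}, it equals
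$$[m-\Phi_1^+(a),\ m+\Phi_1^-(a)].$$
Symmetric Cauchy laws with scales $\sigma_i$ have $a_i^\pm=\sigma_i/\pi$ and $m=0$. This gives the formula in the abstract and, by Example~\ref{ex:id}, the main theorem of \cite{PRWW}.

For $n=3$, put $t_i=\sigma_1+\sigma_2+\sigma_3-2\sigma_i$. Writing $p_i\propto e^{y_i}$ makes the function to be minimized convex in $y$, with a critical point at $p_i\propto1/t_i$. The largest center is therefore
$$\frac1\pi\sum_{i=1}^3\bigl(\sigma_i\log(2\sigma_i)-t_i\log t_i\bigr).$$
For the scales $(4,4,4\sqrt2)$ of the Chen--Shepp example, as stated in \cite{PRWW}, this is approximately $2.788$.
\end{example}

Two lemmas prepare the proof of Theorem~\ref{th:heavy}. For a finite measure $\Gamma$ on the unit sphere of $H\subset\R^n$, put
$$a_i^\pm(\Gamma)=\int(s_i)_\pm^\alpha\,\Gamma(ds),\qquad b(\Gamma)=\int\sum_is_i\log|s_i|\,\Gamma(ds).$$
The quantity $b(\Gamma)$ is the familiar shift term of $1$-stable vectors \cite[Chapter 2]{ST94}. Whitmeyer \cite{Wh26} recently used it to construct vectors with equal marginals and different constant sums. We need to know which values can be attained.

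\begin{lemma}\label{le:cone}
If $\alpha\ne1$, every interior point of $\T_\alpha$ equals $a(\Gamma)$ for some $\Gamma$ with a continuous positive density. If $\alpha=1$, the same holds for $(a(\Gamma),b(\Gamma))$, the interior of $\T_1$ being taken in the hyperplane $\sum_ia_i^+=\sum_ia_i^-$.
\end{lemma}
\begin{proof}
The vectors attained by arbitrary $\Gamma$ form a closed convex cone $\mathcal C$. Those attained by continuous positive densities form a dense convex subset, which must contain the relative interior of $\mathcal C$. It thus suffices to prove $\T_\alpha\subset\mathcal C$. By separation, we may suppose that
$$F(x)=\sum_i\bigl(u_i^+(x_i)_+^\alpha+u_i^-(x_i)_-^\alpha\bigr)+v\sum_ix_i\log|x_i|\ge0\quad\text{on }H,$$
where $v=0$ if $\alpha\ne1$, and must show that
$$U:=\sum_i(u_i^+a_i^++u_i^-a_i^-)+vb\ge0\quad\text{on }\T_\alpha.$$
By a small perturbation, assume that all $u_i^\pm$ are nonzero, and that $v\ne0$ if $\alpha=1$. We freely rescale $F$ and reflect $x$. Let $x^{i}\in H$ have $i$-th coordinate $-1$ and other coordinates $p_j/(1-p_i)$.

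If $\alpha=1$, take $v=1$ and choose $p,t$ with $u_j^+=t-\log p_j$. Then $F(x^i)\ge0$ gives $u_i^-\ge\log(1-p_i)-t$. Hence $U\ge\Phi_1^+(a)+b\ge0$.

Let $\alpha\ne1$ and suppose that some coefficient is negative. Evaluating $F$ at $e_j-e_i$ gives $u_j^++u_i^-\ge0$ for $j\ne i$. So either all negative coefficients have the same superscript, or they are $u_i^+$ and $u_i^-$ for a single $i$.

Consider the first case. If $\alpha>1$, we may assume $u_j^+=p_j^{1-\alpha}$ for all $j$. Then $F(x^i)\ge0$ gives $u_i^-\ge-(1-p_i)^{1-\alpha}$. If $\alpha<1$, we may assume $u_j^->0$ and $\min\{u_j^+,0\}=-p_j^{1-\alpha}$ for all $j$, now allowing zero entries in $p$. Then $u_i^-\ge(1-p_i)^{1-\alpha}$, by $F(x^i)\ge0$ if $p_i<1$ and trivially otherwise. Either way, $U\ge|\alpha-1|\Phi_\alpha^+(a)\ge0$.

In the second case it suffices, by reflection, to prove
$$u_i^-a_i^-+\sum_{j\ne i}u_j^+a_j^+\ge0.$$
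If $\alpha<1$, letting $p_i\to1$ in $\Phi_\alpha^-(a)\ge0$ gives $a_i^-\le\sum_{j\ne i}a_j^+$, and we use $u_j^+\ge-u_i^-$. If $\alpha>1$, assume $u_j^+=y_j^{1-\alpha}$ for $j\ne i$, with $\sum_{j\ne i}y_j=1$. Evaluating $F$ at $x_i=-1$, $x_j=y_j$ gives $u_i^-\ge-1$. Taking $p_j=\epsilon y_j$ and $\epsilon\to0$ in $\Phi_\alpha^+(a)\ge0$ gives $a_i^-\le\sum_{j\ne i}a_j^+y_j^{1-\alpha}$, as required.
\end{proof}

The next lemma mixes the tails exactly. Put $D=n-1+\alpha$ and $\omega(x)=(1+|x|)^{-D}$ on $H$. A \emph{splitting} of $\bmu$ is a decomposition $\mu_i=\eta_i+\tau_i$ with the following properties: $\tau$ is a measure on $H$ with density $\tau\asymp\omega$; the $\eta_i$ are nonzero positive measures with bounded densities and supports; and $\sum_i\int x\,d\eta_i=0$. The $\eta_i$ then have equal masses.

\begin{lemma}\label{le:split}
Let $\bmu$ have power tails with $a=a(\Gamma)$, where $\Gamma$ has a continuous positive density. Assume $m=0$ if $\alpha>1$, and $m+b(\Gamma)=0$ if $\alpha=1$. Then $\bmu$ has a splitting.
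\end{lemma}
\begin{proof}
The measure $\Gamma(ds)\,r^{-1-\alpha}dr$ on $H$, written in polar coordinates, has a density $w\asymp|x|^{-D}$. Its marginals are $w_i(\pm x)=a_i^\pm x^{-1-\alpha}$, $x>0$. Put $\tau^0=\min\{w,\delta L^{-D}\}$. Integration over a fiber gives $\tau_i^0\le C\delta^{(1+\alpha)/D}L^{-1-\alpha}$. Also $\min_{|x|\le2L}f_i(x)\asymp L^{-1-\alpha}$. We can thus fix $\delta$ so that $\tau_i^0\le f_i/2$ on $[-2L,2L]$ for all large $L$. Fix also $K\ge2$ such that $\tau^0=w$ for $|x|\ge KL$.

On $\{|x|\ge1\}$, choose $g_i$ with
$$g_i''=f_i-w_i,\qquad g_i^{(k)}(x)=o(|x|^{1-\alpha-k})\quad(k=0,1,2).$$
To obtain it, integrate twice from $\pm\infty$, except that for $\alpha<1$ the second integration starts at $\pm1$. For $\alpha=1$, this uses the integrability assumption on the tails. Let $h_i(x)=\chi(x/L)g_i(x)$, where $\chi$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$.

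Take a smooth, compactly supported probability density $\psi$ on $\R^{n-2}$. Writing $\partial_{1j}$ for the derivative along $e_1-e_j$, define on $H$
$$\zeta^1=\partial_{12}\partial_{13}\Bigl[h_1(x_1)\,|x_1|^{2-n}\,\psi\Bigl(\frac{x_2}{x_1},\dots,\frac{x_{n-1}}{x_1}\Bigr)\Bigr].$$
This function vanishes for $|x|<L$, and $\sup_x|x|^D|\zeta^1(x)|\to0$ as $L\to\infty$. Its first marginal is $h_1''$. Every other marginal is zero, since one of the two derivatives is tangent to the corresponding fibers. Define $\zeta^2,\dots,\zeta^n$ likewise, and put $\tau=\tau^0+\sum_i\zeta^i$.

For large $L$, we have $\tau^0/2\le\tau\le2\tau^0$, so $\tau\asymp\omega$. The remainder $\eta_i=f_i-\tau_i^0-h_i''$ is positive on $[-2L,2L]$, where $h_i''=o(L^{-1-\alpha})$. Elsewhere it equals $w_i-\tau_i^0$, which is nonnegative and vanishes for $|x|\ge KL$.

It remains to examine $\Delta=\sum_i\int x\,d\eta_i$. For $M\ge KL$,
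$$\Delta=\sum_i\int_{-M}^Mx(f_i-\tau_i^0)\,dx-\sum_i\bigl[xh_i'-h_i\bigr]_{-M}^M.$$
If $\alpha>1$, letting $M\to\infty$ gives $\Delta=m=0$. If $\alpha=1$, the function $\sum_ix_i\id_{\{|x_i|\le M\}}$ vanishes wherever $\tau^0\ne w$. Polar coordinates then give
$$\sum_i\int_{-M}^Mx\tau_i^0\,dx=\int\sum_is_i\log\frac M{|s_i|}\,\Gamma(ds)=-b(\Gamma),$$
so $\Delta=m+b(\Gamma)=0$.

If $\alpha<1$, the measure $w-\tau^0$ has finite first moments, which add up to zero. Taking $M=KL$ gives $\Delta=o(L^{1-\alpha})$. Now replace $g_1$ by $g_1-\Delta$ on the positive half-line. All the estimates on $\{|x|\ge L\}$ remain valid, and the new value of $\Delta$ is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:heavy}]
We begin with the assertion on $\Phi_1^\pm$. By the supply--demand theorem, \eqref{eq:poly} implies that $(a_i^+)$ and $(a_j^-)$ are the row and column sums of a nonnegative matrix with zero diagonal. Since $p_i\le1-p_j$ for $i\ne j$, this gives $\Phi_1^\pm(a)\ge0$. If \eqref{eq:poly} is strict, it remains true after subtracting a small $\epsilon$ from all entries. Superadditivity and Example~\ref{ex:id} then give $\Phi_1^\pm(a)\ge\epsilon n\log(n-1)>0$. Moreover, near $a$ in the hyperplane, $\Phi_1^\pm$ are finite and concave, hence continuous. So $(a,c-m)$ is interior to $\T_1$ for each $c$ in (ii).

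In all three cases, translate $\mu_1$ so that the proposed center is $0$. By Lemmas~\ref{le:cone} and~\ref{le:split}, $\bmu$ has a splitting. We first adjust it so that Theorem~\ref{th:light} applies to the normalized $\eta_i$. Moving a compactly supported part of $\tau$ into the $\eta_i$ gives another splitting, provided that what remains is still $\asymp\omega$.

\emph{Step 1: the variances.}
If $\alpha>2$, move $(1-1/M)\tau\id_{\{|x|\le M\}}$. As $M\to\infty$, the variances of the normalized $\eta_i$ tend to those of the $\mu_i$. If $\alpha\le2$, move $\epsilon\omega\id_{\{|x|\le M\}}$, where $\epsilon\omega\le\tau/2$. This measure has identical symmetric marginals whose second moments tend to infinity, so the ratios of the variances tend to $1$. In either case we can fix a splitting for which the standard deviations $s_i$ of the normalized $\eta_i$ satisfy
\begin{equation}\label{eq:sd}
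\sum_{j\ne i}s_j\ge\gamma s_i\quad\text{for all $i$, with some }\gamma\in(1,2].
\end{equation}

\emph{Step 2: the index $\varrho$.}
Let $\bar m\in H$ be the vector of means of these normalized measures, and let $M_i$ be their centered moment generating functions. Move the further part $\epsilon L^{-D}\id_{\{|x-\bar m|\le L\}}$, where $\epsilon$ is small and fixed and $L$ is large. Let $v\asymp L^{-\alpha}$ be its share of the new mass of $\eta_i$. Let $Y$ be a coordinate of a uniform point in the unit ball of $H$, and put
$$\Psi(\theta)=\log\bigl(1-v+v\,\E e^{\theta LY}\bigr).$$
This function is even and nonnegative. The new centered log-Laplace transforms are
$$\Lambda_i=\Psi+\log\bigl(1+(1-v)(M_i-1)e^{-\Psi}\bigr).$$
We claim that, uniformly in $\theta$ as $L\to\infty$,
\begin{equation}\label{eq:cosh}
\Lambda_i(\theta)=(1+o(1))\bigl(\Psi(\theta)+\log\cosh(s_i\theta)\bigr).
\end{equation}
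For $|\theta|\le L^{-1/2}$, we have $\Lambda_i-\Psi=(1+o(1))e^{-\Psi}s_i^2\theta^2/2$, and $\theta^2(1-e^{-\Psi})\le\Psi/L$. For $|\theta|>L^{-1/2}$, $\Psi(\theta)$ exceeds a fixed positive multiple of $L|\theta|$, because $\log(1/v)=O(\log L)$. There, both $\Lambda_i-\Psi$ and $\log\cosh(s_i\theta)$ are $O(|\theta|)$. This proves \eqref{eq:cosh}.

It follows that $q_i(r,\pm1)=(1+o(1))W_r(1,s_i)$ uniformly in $r$, where
$$W_r(x,y)=\inf_{t>0}\frac{\Psi(tx)+\log\cosh(ty)+r}{t}.$$
As a support function, $W_r$ is sublinear. It is also nondecreasing in $x,y\ge0$. By \eqref{eq:sd},
$$\sum_{j\ne i}W_r(1,s_j)\ge W_r\Bigl(n-1,\sum_{j\ne i}s_j\Bigr)\ge\gamma W_r(1,s_i).$$
Hence, for a large fixed $L$, the normalized $\eta_i$ have $\varrho<1$. By Theorem~\ref{th:light}, there is $k_0\ge1$ such that, for each $k\ge k_0$, some positive measure $\lambda^k$ on $H$ has marginals $\eta_i^{*k}$.

\emph{Step 3: the remaining powers.}
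By Lemma~\ref{le:signed}, the $\eta_i$ are the marginals of a bounded, compactly supported function $\zeta$ on $H$. Taking marginals commutes with convolution. Thus
\begin{equation}\label{eq:final}
\sum_{k<k_0}\binom Nk\zeta^{*k}*\tau^{*(N-k)}+\sum_{k=k_0}^N\binom Nk\lambda^k*\tau^{*(N-k)}
\end{equation}
is a signed measure on $H$ with marginals $(\eta_i+\tau_i)^{*N}=\mu_i^{*N}$.

We have $\omega*\omega\le C\omega$, since $\omega$ is integrable and one of $|y|$, $|x-y|$ is at least $|x|/2$. Consequently, for every $k<k_0$,
$$|\zeta|^{*k}*\tau^{*(k_0+1-k)}\le C'\omega\le C''\lambda^{k_0}*\tau.$$
Convolve this inequality with $\tau^{*(N-k_0-1)}$. Since $\sum_{k<k_0}\binom Nk=o\bigl(\binom N{k_0}\bigr)$, the term $k=k_0$ in \eqref{eq:final} dominates the absolute value of the first sum for all large $N$. Hence \eqref{eq:final} is a positive measure, and it is the law of a joint mix for $\bmu^{*N}$ with center $0$.
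\end{proof}

\begin{remark}
Theorems~\ref{th:light} and~\ref{th:heavy} do not decide the boundary cases: $\varrho(\bmu)=1$, degeneracy in the variance condition or in (G), and the boundary of $\T_\alpha$. They give no explicit threshold for $N$, and they do not characterize mixability at a prescribed $N$. Some arithmetic assumption is unavoidable. For example, if $\mu_1$ has a density and $\mu_2,\dots,\mu_n$ are discrete, then no $\bmu^{*N}$ is JM, whatever the value of $\varrho(\bmu)$.
\end{remark}

\end{document}
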